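\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title[Expansions and powers of cover ideals]{Colorings of expansions, perfect graphs, and a direct description of powers of cover ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $J$ be the cover ideal of a finite simple hypergraph $\HH$. Francisco, H\`a, and Van Tuyl described the Alexander dual of $J^s$, and with it the associated primes of $R/J^s$, through colorings of the $s$-th expansion of $\HH$. We give a short proof of their theorem from the definitions, with no use of secant ideals. We also give short proofs of their formula for the chromatic number and of their algebraic characterizations of perfect graphs.
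\end{abstract}

\maketitle


\section{Introduction}

The purpose of this note is to show that the link found in \cite{FHVT} between powers of squarefree monomial ideals and hypergraph colorings follows from a single ideal membership test.

Let $\HH$ be a finite simple hypergraph on $V=\{x_1,\dots,x_n\}$, and let $R=k[x_1,\dots,x_n]$ for a field $k$. Write $\bm_W$ for the product of the variables in a set $W$. The \textbf{cover ideal} of $\HH$ is
\[ J=(\bm_W ~\big|~ W\subseteq V \text{ meets every edge of } \HH). \]
Francisco, H\`a, and Van Tuyl \cite{FHVT} answered, among others, the following questions.
\begin{enumerate}
\item (Chromatic number) How is $\chi(\HH)$ read from the powers of $J$?
\item (Associated primes) What are the irreducible components and the associated primes of $J^s$?
\item (Perfect graphs) How do these primes detect that a graph is perfect?
\end{enumerate}
We reprove all three answers in full. The statements are theirs; the contribution here is the proof.

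\begin{theorem}[Corollary~\ref{chromatic}; {\cite[Theorem 3.2]{FHVT}}]
We have $\chi(\HH)=\min\{d\ge 1 ~|~ \bm_V^{d-1}\in J^d\}$.
\end{theorem}

The central result is the answer to (2). It involves the $s$-th expansion $\HH^s$, in which each vertex is replaced by $s$ pairwise adjacent shadows. For a set $T$ of shadows, $\HH^s_T$ is the induced subhypergraph, and $\overline{\bm_T}$ is the monomial in which the exponent of $x_i$ is the number of shadows of $x_i$ in $T$.

\begin{theorem}[Theorem~\ref{main}; {\cite[Theorem 4.4]{FHVT}}]\label{intromain}
For every $s\ge1$, the Alexander dual of $J^s$ with respect to $\bs=(s,\dots,s)$ is
\[ (J^s)^{[\bs]}=(\overline{\bm_T} ~\big|~ \chi(\HH^s_T)>s). \]
\end{theorem}

The original proof extends a theorem of Sturmfels and Sullivant \cite{SS} on secant ideals to hypergraphs, applies it to the edge ideal of $\HH^s$, and then compares standard monomials under depolarization. The survey \cite[Section 4]{FHM} outlines the same route and refers to \cite{FHVT} for the comparison. We know of no other proof in the literature. Ours consists of the two equivalences
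\[ \overline{\bm_T}\notin (J^s)^{[\bs]} \iff \bm_V^s/\overline{\bm_T}\in J^s \iff \chi(\HH^s_T)\le s, \]
each of which is checked directly. The irreducible decomposition and the associated primes follow by the same calculation (Corollary~\ref{decomposition}).

\begin{theorem}[Theorem~\ref{perfect}; {\cite[Theorem 5.9]{FHVT}}]\label{introperfect}
For a graph $G$ with cover ideal $J$, the following are equivalent:
\begin{enumerate}
\item $G$ is perfect.
\item For every $s\ge1$, the associated primes of $R/J^s$ are exactly the primes generated by cliques with at least $2$ and at most $s+1$ vertices.
\item The description in \textup{(2)} holds for $1\le s<\chi(G)$.
\item Every power of $J$ has the saturated chain property for associated primes.
\end{enumerate}
\end{theorem}

In \cite{FHVT}, this theorem requires a localization lemma, a bound on socle monomials, and a degree count at a simplicial vertex (Lemma 2.11, Lemma 5.6, and Theorem 5.7 there), as well as the substitution theorem for perfect graphs. We replace all four with one short lemma on critical graphs, which we prove. The only outside facts used in this note are the basic properties of monomial ideals and of primary decomposition.

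Several of our ingredients have precedents. The membership test, Lemma~\ref{key}, extends \cite[Theorems 3.2 and 3.6]{FHVT} from powers of $\bm_V$ to all divisors of $\bm_V^s$. Its proof follows the same pattern as theirs and as the short version in \cite[Section 3]{FHM}. One direction appears for certain other monomials in \cite[Section 3]{FHVT2}. The underlying passage between colorings of a replicated graph and families of independent sets is classical. It occurs inside the original proof of Theorem~\ref{intromain}, and Ohsugi and Tsuchiya \cite[Section 2]{OT} use it for stable set rings. The first equivalence displayed above is a case of \cite[Proposition 5.23]{MS}. Finally, Lemma~\ref{critical}(a) comes from the usual minimum degree bound for critical graphs, and Lemma~\ref{critical}(b) is Lov\'asz's replication argument \cite{L}.


\section{Preliminaries: expansions and Alexander duals}

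\subsection{Hypergraphs and colorings}

The edge set $\E$ of $\HH$ is a nonempty family of subsets of $V$, each of size at least two, none containing another. A \textbf{vertex cover} is a set meeting every edge. For $P\subseteq V$, put $x_P=(x ~|~ x\in P)$. Then $J=\bigcap_{E\in\E}x_E$, so the minimal primes of every power of $J$ are the ideals $x_E$ with $E\in\E$.

The \textbf{induced subhypergraph} $\HH_P$ has vertex set $P$ and keeps the edges contained in $P$. An \textbf{$s$-coloring} is a map from the vertices to $\{1,\dots,s\}$ under which no edge is monochromatic, and $\chi$ denotes the least $s$ for which one exists. A hypergraph is \textbf{critically $d$-chromatic} if $\chi=d$ and deleting any vertex lowers $\chi$. A deleted vertex can always be restored with a color of its own. Hence a hypergraph is critically $(s+1)$-chromatic exactly when it has no $s$-coloring but acquires one upon deleting any vertex.

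\begin{definition}
The \textbf{$s$-th expansion} $\HH^s$ has vertices $x_{i1},\dots,x_{is}$ for each $i$, called the \textbf{shadows} of $x_i$. Its edges are of two kinds: the pairs of shadows of the same vertex, and the sets obtained from an edge $E\in\E$ by choosing one shadow of each vertex of $E$.

If a set $T$ of vertices of $\HH^s$ contains $t_i$ shadows of $x_i$, then the \textbf{depolarization} of $\bm_T$ is $\overline{\bm_T}=x_1^{t_1}\cdots x_n^{t_n}$, and the \textbf{support} of $T$ is $\{x_i ~|~ t_i\ge1\}$.
\end{definition}

\subsection{Alexander duality}

Fix $s\ge1$ and put $M=\bm_V^s$. By a \textbf{divisor} of $M$ we mean a monomial dividing $M$. The divisors of $M$ are precisely the monomials $\overline{\bm_T}$. To a divisor $u=x_1^{a_1}\cdots x_n^{a_n}$ we attach the irreducible ideal
\[ Q_u=(x_i^{s+1-a_i} ~\big|~ a_i\ge1). \]
A second divisor $v=x_1^{b_1}\cdots x_n^{b_n}$ lies outside $Q_u$ exactly when $a_i+b_i\le s$ for all $i$; for $a_i=0$ this inequality is automatic. That is,
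\begin{equation}\label{pairing}
v\notin Q_u \iff uv \text{ divides } M.
\end{equation}

\begin{definition}
Let $I$ be generated by divisors of $M$. Its \textbf{Alexander dual} with respect to $\bs$ is $I^{[\bs]}=\bigcap_u Q_u$, where $u$ runs over the minimal monomial generators of $I$.
\end{definition}

The ideals $J^s$ and $Q_u$ are generated by divisors of $M$. So is any finite intersection of such ideals, being generated by least common multiples. Two ideals of this kind are equal as soon as they contain the same divisors of $M$.


\section{A membership test and the chromatic number}

\begin{lemma}\label{key}
For every set $T$ of vertices of $\HH^s$,
\[ M/\overline{\bm_T}\in J^s \iff \chi(\HH^s_T)\le s. \]
\end{lemma}

\begin{proof}
The ideal $J^s$ is generated by the products $\bm_{W_1}\cdots\bm_{W_s}$, where $W_1,\dots,W_s$ are vertex covers of $\HH$. Such a product divides $M/\overline{\bm_T}=\prod_i x_i^{s-t_i}$ exactly when
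\begin{equation}\label{missed}
\text{for each $i$, there are at least $t_i$ indices $j$ with $x_i\notin W_j$.}
\end{equation}

$(\Rightarrow)$ Given covers satisfying \eqref{missed}, color the $t_i$ shadows of $x_i$ in $T$ with distinct indices $j$ such that $x_i\notin W_j$. No edge of the first kind is monochromatic. If an edge obtained from $E\in\E$ had all its vertices colored $j$, then $E$ would miss the cover $W_j$, which is impossible.

$(\Leftarrow)$ Given an $s$-coloring of $\HH^s_T$, let $W_j$ be the set of vertices of $\HH$ with no shadow of color $j$. If an edge $E$ missed $W_j$, choosing a shadow of color $j$ for each vertex of $E$ would produce a monochromatic edge. So $W_j$ is a vertex cover. The $t_i$ shadows of $x_i$ in $T$ have distinct colors, so \eqref{missed} holds.
\end{proof}

\begin{corollary}\label{chromatic}
For $d\ge1$, we have $\bm_V^{d-1}\in J^d$ if and only if $\chi(\HH)\le d$.
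\end{corollary}

\begin{proof}
Take $s=d$ and $T=\{x_{11},\dots,x_{n1}\}$, so that $\HH^s_T\cong\HH$.
\end{proof}

\begin{remark}
For a graph and $d\ge b$, taking $b$ shadows of every vertex shows that $\bm_V^{d-b}\in J^d$ exactly when there is a $b$-fold coloring with $d$ colors. This is \cite[Theorem 3.6]{FHVT}.
\end{remark}


\section{The dual, the irreducible components, and the associated primes}

\begin{theorem}\label{main}
Let $\HH$ be a finite simple hypergraph with cover ideal $J$. For every $s\ge1$,
\[ (J^s)^{[\bs]}=(\overline{\bm_T} ~\big|~ \chi(\HH^s_T)>s). \]
\end{theorem}

\begin{proof}
By \eqref{pairing}, the monomial $\overline{\bm_T}$ lies outside $(J^s)^{[\bs]}$ exactly when some minimal generator of $J^s$ divides $M/\overline{\bm_T}$. Together with Lemma~\ref{key}, this gives
\begin{equation}\label{chain}
\overline{\bm_T}\in (J^s)^{[\bs]} \iff M/\overline{\bm_T}\notin J^s \iff \chi(\HH^s_T)>s.
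\end{equation}
The ideal $(J^s)^{[\bs]}$ is generated by the divisors of $M$ that it contains, and every divisor of $M$ has the form $\overline{\bm_T}$.
\end{proof}

The next statement contains \cite[Corollary 4.5]{FHVT}.

\begin{corollary}\label{decomposition}
Let $U$ be the set of monomials $\overline{\bm_T}$ such that $\HH^s_T$ is critically $(s+1)$-chromatic.
\begin{enumerate}
\item[(a)] $U$ is the set of minimal monomial generators of $(J^s)^{[\bs]}$.
\item[(b)] $J^s=\bigcap_{u\in U}Q_u$, and this decomposition is irredundant.
\item[(c)] The associated primes of $R/J^s$ are the ideals $x_P$ for which $P$ is the support of some $T$ with $\HH^s_T$ critically $(s+1)$-chromatic. One may require that $x_{i1}\in T$ for all $x_i\in P$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Dividing $\overline{\bm_T}$ by a variable corresponds to deleting a vertex from $T$. Now apply \eqref{chain}.

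(b) Let $v$ be a divisor of $M$. By \eqref{pairing}, part (a), and \eqref{chain}, in that order,
\begin{align*}
v\notin\bigcap_{u\in U}Q_u &\iff \text{some $u\in U$ divides } M/v\\
&\iff M/v\in (J^s)^{[\bs]} \iff v\notin J^s.
\end{align*}
So the two ideals are equal. For $u,u'\in U$, \eqref{pairing} says that $M/u\notin Q_{u'}$ exactly when $u'$ divides $u$, that is, when $u'=u$. Thus $M/u$ lies in every component except $Q_u$, and no component can be omitted.

(c) Let $u=\overline{\bm_T}\in U$, and let $P$ be the support of $T$. By the proof of (b),
\[ J^s:(M/u)=Q_u:(M/u)=x_P, \]
so $x_P$ is associated. There are no other associated primes, because $Q_u$ is $x_P$-primary and $R/J^s$ embeds in $\bigoplus_{u\in U}R/Q_u$. The last assertion holds because permuting the shadows of a vertex is an automorphism of $\HH^s$.
\end{proof}


\section{Application: perfect graphs}

Now let $\HH=G$ be a graph, so that $G^s$ is a graph as well. A \textbf{clique} is a set of pairwise adjacent vertices, and $\omega$ denotes the largest size of a clique. A graph is \textbf{perfect} if $\omega=\chi$ for each of its induced subgraphs. It is \textbf{critical} if it is critically $d$-chromatic for some $d$.

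We use two immediate facts. First, a noncomplete critical graph has $\omega<\chi$, since a largest clique is a proper induced subgraph. Second, a graph with $\omega<\chi$ has a noncomplete critical induced subgraph: take a minimal induced subgraph with the same chromatic number.

\begin{definition}
A vertex is \textbf{simplicial} if its neighbors form a clique. Two vertices are \textbf{twins} if they are adjacent and otherwise have the same neighbors.
\end{definition}

\begin{lemma}\label{critical}
Let $F$ be a noncomplete critical graph.
\begin{enumerate}
\item[(a)] No vertex of $F$ is simplicial.
\item[(b)] If $F$ has twins, then some proper induced subgraph of $F$ is noncomplete and critical.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi(F)=d+1$, so that $\omega(F)\le d$. Let $y$ be a vertex, and fix a $d$-coloring of $F\setminus\{y\}$.

(a) The coloring does not extend to $y$, so $y$ has at least $d$ neighbors. If they formed a clique, adding $y$ would give $\omega(F)\ge d+1$.

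(b) Suppose that $y$ has a twin $z$. Let $C$ be the color class of $z$, and put $F'=F\setminus C$. Then $\chi(F')\ge d$, since $C$ contains no edge. A clique of $F'$ that avoids $y$ is colored with the remaining $d-1$ colors. A clique of $F'$ that contains $y$ can be enlarged by $z$ to a clique of $F$. In both cases it has at most $d-1$ vertices. Hence $\omega(F')<\chi(F')$, and $F'$ contains the required subgraph.
\end{proof}

\begin{definition}
An ideal $I$ has the \textbf{saturated chain property for associated primes} if each nonminimal prime in $\Ass(R/I)$ contains a member of $\Ass(R/I)$ whose height is smaller by exactly one.
\end{definition}

\begin{theorem}\label{perfect}
For a graph $G$ with cover ideal $J$, the following are equivalent:
\begin{enumerate}
\item $G$ is perfect.
\item For every $s\ge1$,
\[ \Ass(R/J^s)=\{x_P ~|~ P \text{ is a clique of $G$ and } 2\le |P|\le s+1\}. \]
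\item The equality in \textup{(2)} holds for $1\le s<\chi(G)$.
\item For every $s\ge1$, $J^s$ has the saturated chain property for associated primes.
\end{enumerate}
\end{theorem}

\begin{proof}
The graph $G^s_T$ is complete exactly when the support of $T$ is a clique, and a complete graph is critically $(s+1)$-chromatic exactly when it has $s+1$ vertices. A set $P$ is the support of some $T$ of size $s+1$ exactly when $2\le|P|\le s+1$. So by Corollary~\ref{decomposition}(c), a clique $P$ of any graph gives an associated prime of $R/J^s$ if and only if $2\le|P|\le s+1$. The equality in (2) therefore says only that $P$ is a clique whenever $x_P\in\Ass(R/J^s)$.

$(1)\Rightarrow(2)$. If the equality fails for some $s$, then $G^s$ has a noncomplete critical induced subgraph. Among all of these, of any chromatic number, choose $F$ with the fewest vertices. By Lemma~\ref{critical}(b), $F$ has no twins, so it contains at most one shadow of each vertex. Thus $F$ is isomorphic to an induced subgraph of $G$. Since $\omega(F)<\chi(F)$, the graph $G$ is not perfect.

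$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. If $G$ is not perfect, some $G_P$ is noncomplete and critical. Write $\chi(G_P)=s+1$, so that $1\le s<\chi(G)$. Taking one shadow of each vertex of $P$ in Corollary~\ref{decomposition}(c) gives $x_P\in\Ass(R/J^s)$, although $P$ is not a clique.

$(2)\Rightarrow(4)$. A nonminimal associated prime is generated by a clique with at least three vertices. Deleting one vertex gives an associated prime of height one less.

$(4)\Rightarrow(2)$. Fix $s$, and suppose that $P$ is a smallest set that is not a clique but has $x_P\in\Ass(R/J^s)$. As $P$ is not an edge, $x_P$ is not a minimal prime. By (4), there is $x\in P$ such that $P\setminus\{x\}$ also generates an associated prime. Then $P\setminus\{x\}$ is a clique, so it contains a vertex $y$ not adjacent to $x$. Choose a critical $G^s_T$ such that $T$ has support $P$; this graph is noncomplete. Every neighbor of a shadow of $y$ in $G^s_T$ is a shadow of a vertex in the clique $P\setminus\{x\}$. So that shadow of $y$ is simplicial, contradicting Lemma~\ref{critical}(a).
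\end{proof}


\end{document}
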